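\documentclass[12pt,a4paper,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cofib}{\mathrm{Cofib}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\BG}{\mathbf{B}G}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Dualizing spectra and coarse stable cohomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
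Bunke and Engel identified the dualizing spectrum of a finitely generated torsion-free group with the coarse stable cohomotopy of the group. We give a short proof of their theorem which uses only formal properties of limits and the fact that finite sums are products.

The proof does not need finite generation, and one further lemma removes the assumption on torsion. So the dualizing spectrum is a coarse invariant of all discrete groups.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{coho} Bunke and Engel studied cohomology theories on bornological coarse spaces and used one of them to prove a conjecture of Klein \cite[p.\,455]{klein} on the dualizing spectrum of a group. The purpose of this note is to simplify the proof of their main theorem.

The statement involves the following objects.
\begin{enumerate}
\item The dualizing spectrum of a discrete group $G$ is $\underline{D}_G:=\lim_{\BG}S[G]$, where $S$ is the sphere spectrum and $G$ acts on $S[G]=\bigoplus_G S$ by translation. Inversion interchanges left and right translations, and we will use left translations.
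\item The bornological coarse space $G_{can,min}$ \cite[Ex.\,2.21]{buen} has underlying set $G$. Its bounded subsets are the finite ones. Its entourages are the subsets $U$ of $G\times G$ for which $F_U:=\{x^{-1}y\mid (x,y)\in U\}$ is finite.
\item Let $C$ be an object of a complete and cocomplete stable $\infty$-category $\bC$. The functor $Q_C$ of \cite[Def.\,4.1 and (4.3)]{coho} sends a bornological coarse space $X$ to
\begin{equation}\label{eq:Q}
Q_C(X):=\lim_{U}\colim_{B}\Fib\big(C^{P_U(X)}\to C^{P_U(X\setminus B)}\big)\,.
\end{equation}
Here $U$ runs over the entourages and $B$ over the bounded subsets of $X$. For a subset $Y$ of $X$ the simplices of the Rips complex $P_U(Y)$ are the non-empty finite subsets $\sigma$ of $Y$ with $\sigma\times\sigma\subseteq U$. Coarse stable cohomotopy is the case $C=S$.
\end{enumerate}

For finitely generated groups the following is the main theorem \cite[Thm.\,5.2]{coho} of Bunke and Engel.

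\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
The spectra $\underline{D}_G$ and $Q_S(G_{can,min})$ are equivalent for every torsion-free group $G$.
\end{theorem}

As in \cite{coho}, we exhaust a contractible $G$-space by Rips complexes and move the condition of finite support from the coefficients to the space. In \cite{coho} this is done with a point-set model of $S[G]$ and an exponential law for spaces of compactly supported maps. That argument also uses the homotopy theory of $G$-spaces, the identification of the Rips complex with the classifying space for proper actions, and several comparisons between strict and derived constructions for $\Omega$-spectra.

We replace all this by one observation. Over a simplex $\sigma$ we approximate $S[G]$ by the finite sums $S[\sigma B^{-1}]$ for finite subsets $B$ of $G$. In contrast to $S[B]$, these form an equivariant coefficient system. Since finite sums are products, this system is coinduced from the one which is $S$ on the simplices meeting $B$ and zero elsewhere. The cohomology of the latter is the fibre in \eqref{eq:Q}. From \cite{coho} the proof takes nothing but the definition \eqref{eq:Q}.

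The assumption on torsion enters only once, in order to know that a certain limit is finite. A separate lemma, which is not needed for Theorem \ref{thm:intro}, removes it.

\begin{theorem}[Theorem \ref{thm:all}]
For every discrete group $G$ and every $C$ in $\bC$ there is an equivalence $\lim_{\BG}C[G]\simeq Q_C(G_{can,min})$, where $C[G]=\bigoplus_G C$.
\end{theorem}

\begin{kor}[Corollary \ref{kor:inv}]
Coarsely equivalent groups, in particular quasi-isometric finitely generated groups, have equivalent dualizing spectra.
\end{kor}

\begin{rem}
The model for our argument is the classical isomorphism between $H^*(G;\Z[G])$ and the compactly supported cohomology of a contractible free cocompact $G$-complex. It is obtained by taking the coefficient of the identity element \cite[Lem.\,VIII.7.4, Prop.\,VIII.7.5]{brown}, and Lemma \ref{lem:shapiro} is a version of this for spectra. Describing sheaves on a complex by functors on its poset of cells is also standard, see e.g.\ \cite{curry}. The relation of $H^*(G;\Z[G])$ with coarse cohomology is due to Roe \cite[Prop.\,2.6]{roe}. For countable groups without finiteness assumptions see Margolis \cite{margolis}, and for coarse invariance also Li \cite{li}.

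For finitely generated groups with torsion, \cite[Prop.\,5.10]{coho} states a variant of Theorem \ref{thm:intro} whose proof is only indicated there, see Remark \ref{rem:orbit}. Our treatment of torsion rests on the familiar fact that induction and coinduction agree for finite groups, compare \cite[Cor.\,10.2]{klein}. This fact is used in a similar cell-by-cell argument by Andrew and Patchkoria \cite[Prop.\,3.1]{ap}. Heuts and Patchkoria \cite[Sec.\,5]{hp} describe the dualizing spectrum in terms of the cells of the classifying space for proper actions.
\end{rem}

\section{Categories of simplices}

In Section \ref{sec:defs} we fix notation and introduce two categories built from the finite subsets of a group. In Section \ref{sec:limits} we compare limits over them.

\subsection{Definitions and basic properties}\label{sec:defs}

Let $G$ be a discrete group, and let $\BG$ be the category with one object whose endomorphisms are the elements of $G$. From now on $B$ denotes a finite subset of $G$, and $U$ a left-invariant entourage of $G_{can,min}$ which contains the diagonal. Such entourages are cofinal, so we can restrict the limit in \eqref{eq:Q} to them.

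\begin{ddd}
We let $\cS$ be the poset of non-empty finite subsets of $G$, ordered by inclusion. We let $\cT$ be the category with the same objects and with
\[\Hom_{\cT}(\sigma,\tau):=\{g\in G\mid g\sigma\subseteq\tau\}\,,\]
composition being multiplication. We have functors
\[\cS\xrightarrow{\ \pi\ }\cT\xrightarrow{\ \rho\ }\BG\,,\]
where $\pi$ sends inclusions to the element $1$, and $\rho$ sends a morphism $g$ to $g$.
\end{ddd}

We write $\cS_U$ and $\cT_U$ for the full subcategories on the simplices of $P_U(G)$, and $\cS_U(Y)$ for the poset of simplices of $P_U(Y)$. The nerve of $\cS_U(Y)$ is the barycentric subdivision of $P_U(Y)$. Hence the constant functor $\underline{C}$ satisfies
\begin{equation}\label{eq:const}
\lim_{\cS_U(Y)}\underline{C}\simeq C^{P_U(Y)}\,,
\end{equation}
naturally in $U$ and $Y$.

\begin{lem}\label{lem:finite}
The category $\cT_U$ has finitely many isomorphism classes of objects and finite morphism sets. Every non-invertible morphism strictly increases the cardinality.
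\end{lem}

\begin{proof}
For $x$ in $\sigma$ we have $\sigma\cong x^{-1}\sigma\subseteq F_U$ and $\Hom_{\cT}(\sigma,\tau)\subseteq\tau x^{-1}$. If $g\sigma\subseteq\tau$ and $|\sigma|\geq|\tau|$, then $g\sigma=\tau$, and $g^{-1}$ is an inverse.
\end{proof}

For a set $A$ we put $C[A]:=\Cofib(C\to\bigoplus_{A_+}C)\simeq\bigoplus_A C$. This depends functorially on the pointed set $A_+$. So $C[-]$ is a functor on the ordinary category of sets and partially defined maps, and it sends directed unions to colimits. Our coefficient systems and the maps between them come from this ordinary category, so there are no higher coherences to check.

\subsection{Comparison of limits}\label{sec:limits}

We use the following standard facts. Here $f\colon I\to J$ is a functor between small categories, and all diagrams take values in $\bC$.
\begin{enumerate}
\item[(a)] If $I\times_J J_{/j}$ is weakly contractible for all $j$ in $J$, then restriction along $f$ does not change limits \cite[Prop.\,4.1.1.8, Thm.\,4.1.3.1]{htt}.
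\item[(b)] If $I$ is a directed union of subcategories $I_\alpha$, then $\lim_I\simeq\lim_\alpha\lim_{I_\alpha}$ \cite[Sec.\,4.2.3]{htt}.
\item[(c)] Restriction along $f$ has a right adjoint $f_*$ with $(f_*N)(j)\simeq\lim_{j\to f(i)}N(i)$ and $\lim_J f_*N\simeq\lim_I N$ \cite[Sec.\,4.3.3]{htt}.
\item[(d)] Since $\bC$ is stable, limits indexed by finite simplicial sets commute with all colimits \cite[Prop.\,1.1.4.1]{ha}.
\end{enumerate}

We consider functors $M\colon\cT_U\to\bC$ and $N\colon\cS_U\to\bC$.

\begin{lem}\label{lem:kan}\mbox{}
\begin{enumerate}
\item\label{kan1} Let $\phi\colon\pi^*M\to N$ be a natural transformation. Assume that
\begin{equation}\label{eq:coind}
\big(\phi_{g\sigma}\circ M(g)\big)_{g\in G}\colon M(\sigma)\to\prod_{g\in G}N(g\sigma)
\end{equation}
is an equivalence for one object $\sigma$ in each isomorphism class of $\cT_U$. Then the composition $\lim_{\cT_U}M\to\lim_{\cS_U}\pi^*M\to\lim_{\cS_U}N$ is an equivalence.
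\item\label{kan2} Let $Y$ be a subset of $G$ such that $N(\sigma)\simeq0$ whenever $\sigma\not\subseteq Y$. Then the restriction $\lim_{\cS_U}N\to\lim_{\cS_U(Y)}N$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions follow from (c). The index category for $(\pi_*N)(\sigma)$ is the disjoint union over $g$ in $G$ of the posets $\{\tau\in\cS_U\mid g\sigma\subseteq\tau\}$, which have least elements $g\sigma$. Therefore \eqref{eq:coind} is the value at $\sigma$ of the adjoint $M\to\pi_*N$ of $\phi$. This shows the first assertion.

The poset $\{\tau\in\cS_U(Y)\mid\sigma\subseteq\tau\}$ has the least element $\sigma$ if $\sigma\subseteq Y$, and it is empty otherwise. So in the second assertion $N$ is the right Kan extension of its restriction to $\cS_U(Y)$.
\end{proof}

\section{Calculation of the dualizing spectrum}

In this section we first treat torsion-free groups. We then remove this assumption and deduce coarse invariance.

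\subsection{Proof of Theorem \ref{thm:intro}}

We define functors
\begin{align*}
M_B&\colon\cT\to\bC\,, & M_B(\sigma)&:=C[\sigma B^{-1}]\,,\\
N_B&\colon\cS\to\bC\,, & N_B(\sigma)&:=C[\sigma B^{-1}\cap\{1\}]\,,
\end{align*}
where a morphism $g$ of $\cT$ acts by left multiplication. Thus $N_B(\sigma)$ is $C$ if $\sigma$ meets $B$, and it is zero otherwise. We have natural transformations
\[M_B\to\rho^*C[G]\,,\qquad \phi\colon\pi^*M_B\to N_B\,,\qquad N_B\to\underline{C}\,.\]
The first and the last are induced by the inclusions into $G$ and into $\{1\}$. The transformation $\phi$ is induced by the partial map which fixes $1$ and is undefined elsewhere. All three are natural in $B$ and do not depend on $U$. Consequently the maps of limits constructed from them below are natural in both $U$ and $B$.

Theorem \ref{thm:intro} is the case $C=S$ of the following.

\begin{theorem}\label{thm:main}
If $G$ is torsion-free, then $\lim_{\BG}C[G]\simeq Q_C(G_{can,min})$.
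\end{theorem}

\begin{proof}
The four lemmas below provide the equivalences
\begin{align*}
\lim_{\BG}C[G]
&\simeq\lim_U\lim_{\cT_U}\rho^*C[G] &&\text{(Lemma \ref{lem:cofinal})}\\
&\simeq\lim_U\colim_B\lim_{\cT_U}M_B &&\text{(Lemma \ref{lem:exchange})}\\
&\simeq\lim_U\colim_B\lim_{\cS_U}N_B &&\text{(Lemma \ref{lem:shapiro})}\\
&\simeq\lim_U\colim_B\Fib\big(C^{P_U(G)}\to C^{P_U(G\setminus B)}\big) &&\text{(Lemma \ref{lem:relative})}\,.
\end{align*}
The last term is $Q_C(G_{can,min})$ by \eqref{eq:Q}.
\end{proof}

\begin{lem}\label{lem:cofinal}
Restriction induces an equivalence $\lim_{\BG}C[G]\to\lim_U\lim_{\cT_U}\rho^*C[G]$.
\end{lem}

\begin{proof}
The objects of $\cT\times_{\BG}\BG_{/*}$ are pairs $(\sigma,h)$ with $h$ in $G$. There is exactly one morphism $(\sigma,h)\to(\tau,k)$ if $h\sigma\subseteq k\tau$, and none otherwise. So this category is equivalent to $\cS$, which is directed and hence weakly contractible. Since $\cT$ is the directed union of the $\cT_U$, the assertion follows from (a) and (b).
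\end{proof}

\begin{lem}\label{lem:exchange}
If $G$ is torsion-free, then $\colim_B\lim_{\cT_U}M_B\to\lim_{\cT_U}\rho^*C[G]$ is an equivalence.
\end{lem}

\begin{proof}
Since $\sigma$ is non-empty, the sets $\sigma B^{-1}$ exhaust $G$. Hence $\colim_B M_B\simeq\rho^*C[G]$. By Lemma \ref{lem:finite} the automorphism groups in $\cT_U$ are finite subgroups of $G$, so they are trivial. By the same lemma the nerve of a skeleton of $\cT_U$ then has only finitely many non-degenerate simplices. We conclude by (d).
\end{proof}

\begin{lem}\label{lem:shapiro}
The transformation $\phi$ induces an equivalence $\lim_{\cT_U}M_B\to\lim_{\cS_U}N_B$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:kan}.\ref{kan1}. The factor $N_B(g\sigma)$ in \eqref{eq:coind} vanishes unless $g^{-1}$ belongs to $\sigma B^{-1}$. In that case it is $C$, and the corresponding component is the projection of $C[\sigma B^{-1}]$ onto the summand with index $g^{-1}$. So \eqref{eq:coind} is the canonical map
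\[\bigoplus_{\sigma B^{-1}}C\to\prod_{\sigma B^{-1}}C\,,\]
which is an equivalence because $\sigma B^{-1}$ is finite.
\end{proof}

\begin{lem}\label{lem:relative}
There is an equivalence $\lim_{\cS_U}N_B\simeq\Fib\big(C^{P_U(G)}\to C^{P_U(G\setminus B)}\big)$ which is natural in $U$ and $B$.
\end{lem}

\begin{proof}
By \eqref{eq:const} the transformation $N_B\to\underline{C}$ induces a natural square
\[\xymatrix{
\lim_{\cS_U}N_B\ar[r]\ar[d]&C^{P_U(G)}\ar[d]\\
\lim_{\cS_U(G\setminus B)}N_B\ar[r]&C^{P_U(G\setminus B)}
}\]
whose lower left corner is zero. The cofibre of $N_B\to\underline{C}$ vanishes on the simplices meeting $B$. By Lemma \ref{lem:kan}.\ref{kan2} with $Y=G\setminus B$ the map between the horizontal cofibres is an equivalence, so the square is cartesian.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\subsection{Groups with torsion}

We now let $G$ be an arbitrary discrete group.

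\begin{theorem}\label{thm:all}
There is an equivalence $\lim_{\BG}C[G]\simeq Q_C(G_{can,min})$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{thm:main} only Lemma \ref{lem:exchange} made an assumption on $G$. We replace it by the next lemma.
\end{proof}

\begin{lem}
The map $\colim_B\lim_{\cT_U}M_B\to\lim_{\cT_U}\rho^*C[G]$ is an equivalence.
\end{lem}

\begin{proof}
We call a system $(L_B)_B$ in $\Fun(\cT_U,\bC)$ good if $\lim_{\cT_U}$ preserves its colimit. Good systems are closed under extensions. As in Lemma \ref{lem:exchange}, we must show that $(M_B)_B$ is good.

We choose representatives $\sigma_1,\dots,\sigma_r$ of the isomorphism classes of $\cT_U$, ordered by non-decreasing cardinality. By Lemma \ref{lem:finite} there is no morphism $\sigma_i\to\sigma_j$ for $i>j$. We therefore get a finite filtration of $(M_B)_B$ if, for $i=0,\dots,r$, we replace $\tau B^{-1}$ by the empty set for all $\tau$ in the first $i$ classes. Each successive cofibre agrees with $M_B$ on the class of one object $\sigma$ and vanishes elsewhere. It suffices to show that these cofibres are good.

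Let $H$ be the stabilizer of $\sigma$, which is finite. We choose a subset $R$ of $G$ such that $G=\bigsqcup_{h\in H}hR$. For a subset $A$ of $G$ with $HA=A$ we define
\begin{align*}
M'_A&\colon\cT_U\to\bC\,, & M'_A(g\sigma)&:=C[gA]\quad\text{for $g$ in $G$}\,,\\
N'_A&\colon\cS_U\to\bC\,, & N'_A(\sigma)&:=C[A\cap R]\,,
\end{align*}
with the value $C[\emptyset]$ on all other objects. Isomorphisms act by left multiplication, and all other morphisms by the nowhere defined map. The cofibre in question is the system $(M'_{\sigma B^{-1}})_B$, and its colimit is $M'_G$.

The partial map $A\to A\cap R$ which fixes $A\cap R$ and is undefined elsewhere yields a transformation $\pi^*M'_A\to N'_A$, natural in $A$. Outside the class of $\sigma$ both sides of \eqref{eq:coind} vanish. At $\sigma$ this map is
\[C[A]\simeq\bigoplus_{h\in H}C[h^{-1}(A\cap R)]\to\prod_{h\in H}C[A\cap R]\,,\]
which is an equivalence because $H$ is finite. The two parts of Lemma \ref{lem:kan} now give
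\[\lim_{\cT_U}M'_A\simeq\lim_{\cS_U}N'_A\simeq\lim_{\cS_U(\sigma)}N'_A\,,\]
naturally in $A$. The poset $\cS_U(\sigma)$ is finite, so by (d) the right-hand side sends directed unions in $A$ to colimits. Hence $(M'_{\sigma B^{-1}})_B$ is good.
\end{proof}

\begin{rem}\label{rem:orbit}
In \cite[Prop.\,5.10]{coho} the spectrum $Q_S(G_{can,min})$ is compared with a limit of $S[G]$ over the orbits $G/H$ with $H$ finite. If $S[G]$ is extended to these orbits by right Kan extension from $\BG$, then that limit is $\underline{D}_G$ by (c), and the comparison is a case of Theorem \ref{thm:all}. The choice of the extension matters. The left Kan extension vanishes on non-free orbits, so for a non-trivial finite group its limit is zero, while $Q_S(G_{can,min})\simeq S$.
\end{rem}

\subsection{Coarse invariance}

Let $\Yo^s$ denote the universal coarse homology theory \cite[Def.\,4.3]{buen}. The following is deduced in the same way as \cite[Cor.\,5.3]{coho}, which covers the finitely generated torsion-free case.

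\begin{kor}\label{kor:inv}
Two discrete groups $G$ and $G'$ have equivalent dualizing spectra in each of the following cases:
\begin{enumerate}
\item $G_{can,min}$ and $G'_{can,min}$ are coarsely equivalent.
\item $\Yo^s(G_{can,min})\simeq\Yo^s(G'_{can,min})$.
\end{enumerate}
\end{kor}

\begin{proof}
By Theorem \ref{thm:all} it suffices to compare the values of $Q_S$.

For the first case we recall the argument of \cite[Lem.\,4.4]{coho}. Let $X$ be one of the two spaces, and give $\{0,1\}$ the maximal coarse structure and bornology. For every subset $Y$ of $X$ the projection
\[P_{\{0,1\}^2\times U}(\{0,1\}\times Y)\to P_U(Y)\]
is a homotopy equivalence, since on posets of simplices it has the right adjoint $\sigma\mapsto\{0,1\}\times\sigma$. By \eqref{eq:Q} and cofinality, $Q_S$ inverts the projection $\{0,1\}\otimes X\to X$. Hence it sends close maps to equivalent maps, and coarse equivalences to equivalences.

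In the second case we use that $Q_S$ is a coarse cohomology theory and therefore factors through $\Yo^s$ \cite[Thm.\,4.2, Cor.\,2.10]{coho}. This is the only place in this note which relies on a result of \cite{coho}.
\end{proof}

\end{document}
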